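\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sF}{\mathsf{F}}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
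\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Cusps and spherical diffraction]{Cusps and spherical diffraction:\\ The converse of the pure point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bj\"orklund, Hartnick and Pogorzelski proved that uniform regular model sets in commutative spaces have pure point spherical diffraction. We show that, in every commutative space, a regular model set is uniform if and only if its diffraction is pure point and its cut-and-project scheme has finite class number. For connected commutative spaces, and for Bruhat--Tits buildings of simple groups over local fields, the condition on the class number can be dropped, whatever the internal group. In general it cannot: every regular tree of degree at least three carries a non-uniform regular model set with pure point diffraction.
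\end{abstract}

\maketitle

\section{Introduction}

Model sets were introduced by Meyer \cite{Meyer}, and in abelian groups their best known feature is pure point diffraction. In the series \cite{BHP1,BHP2,BHP3}, Bj\"orklund, Hartnick and Pogorzelski carried this theory over to commutative spaces. The present article is about the converse of their main theorem.

Let $(G,K)$ be a Gelfand pair, with $G$ locally compact second countable (lcsc), and let $X=K\backslash G$. A \emph{cut-and-project scheme} $(G,H,\Gamma)$ consists of an lcsc group $H$ and a lattice $\Gamma<G\times H$ whose projection to $G$ is injective and whose projection to $H$ is dense. A compact window $W\subset H$ which is regular in the sense of \cite[Def.~2.6]{BHP1} defines a \emph{regular model set}
\[
\Lambda=\mathrm{proj}_G(\Gamma\cap(G\times W)),
\]
and thereby a weighted point set in $X$. Its \emph{spherical diffraction} $\widehat\eta_\Lambda$ is a Radon measure on the space $\cS^+(G,K)$ of positive-definite spherical functions. One calls $\Lambda$ \emph{uniform} if $Y:=\Gamma\backslash(G\times H)$ is compact. By \cite[Thm.~1.3]{BHP3}, the diffraction of a uniform regular model set is pure point.

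In the abelian case every model set is uniform, but in semisimple groups non-uniform ones abound. It is asserted without proof in \cite[\S1, \S3.3]{BHP3} that these have a continuous diffraction component. This does not follow formally from the existence of continuous spectrum in $L^2(Y)$. The diffraction only sees the Hecke modules generated by certain specific vectors, only $G$ acts, and $H$ is arbitrary. We will prove the assertion for a large class of spaces and disprove it in general. For the hyperbolic plane and its relatives the result takes the following form.

\begin{theorem}[Continuous diffraction, rank one case]\label{ThmRankOne}
Let $G$ be a connected simple Lie group of real rank one with finite centre, and let $K$ be a maximal compact subgroup. If $\Lambda$ is a non-uniform regular model set in $X$, then the spherical Plancherel measure is absolutely continuous with respect to $\widehat\eta_\Lambda$.
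\end{theorem}

In general, $Y$ can be non-compact for two reasons: it can have cusps, or it can split into infinitely many open pieces. We say that the scheme has \emph{finite class number} if every open subgroup of $G\times H$ has finitely many orbits on $Y$. The name is borrowed from the adelic case. Our main result holds in every commutative space.

\begin{theorem}[Characterization of uniform model sets]\label{ThmMain}
For a regular model set $\Lambda$ in a commutative space the following are equivalent:
\begin{enumerate}[(i)]
\item $\Lambda$ is uniform.
\item $\widehat\eta_\Lambda$ is pure point and the underlying scheme has finite class number.
\end{enumerate}
\end{theorem}

For the classical spaces no condition on the scheme is needed. Following \cite{BCGM}, we say that a group has \emph{property (M)} if all its closed subgroups of finite covolume are cocompact. The identity component of $G$ is denoted by $G^0$.

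\begin{theorem}[Pure point if and only if uniform]\label{ThmIff}
Assume one of the following:
\begin{enumerate}[(i)]
\item $G/G^0$ has property (M). This holds if $X$ is connected, and also if $G$ is a Lie group.
\item $G=\bG(k)$ for a simply connected, absolutely almost simple, isotropic group $\bG$ over a non-archimedean local field $k$ of any characteristic, and $K$ is a special maximal compact subgroup.
\end{enumerate}
Then a regular model set in $X$ has pure point spherical diffraction if and only if it is uniform.
\end{theorem}

The second case covers the tree of $\mathrm{SL}_2(k)$. If one passes to the full automorphism group of the same tree, the conclusion fails.

\begin{theorem}[Pure point diffraction without uniformity]\label{ThmTree}
Let $d\geq3$, let $G$ be the automorphism group of the $d$-regular tree and let $K$ be a vertex stabilizer. There is a non-uniform regular model set $\Lambda\subset G$, with the circle as internal group, which is not invariant under any lattice in $G$ and has pure point spherical diffraction.
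\end{theorem}

Regularity of the window plays no role in our proofs. Theorems \ref{ThmRankOne}--\ref{ThmIff} hold for the diffraction measure $\widehat\eta_w$ attached in Section~\ref{SecPrelim} to any bounded, compactly supported Borel function $w$ on $H$ with non-zero integral.

That cusps produce continuous spectrum is the discovery of Selberg and Langlands, and for a lattice in $\mathrm{SL}_2(\R)$ Theorem~\ref{ThmRankOne} is a direct consequence of Selberg's spectral resolution. Langlands' theory \cite{Langlands} is our main tool. What has to be added is an argument which works for the Hecke algebra of an arbitrary Gelfand pair, even when the cusps come entirely from $H$. We show that a compactly supported sum of Hecke eigenfunctions generates a module whose constant terms span a finite-dimensional space. These constant terms then all vanish beyond a fixed height, and ergodicity forces the function to have mean zero.

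The passage from a lattice in an lcsc group to one in a semisimple Lie group is a familiar step, see for instance \cite{BQ,Hrushovski}. For amenable groups, cocompactness can be read off in the group of components \cite[Prop.~3.4]{BQ}, so that in this case Theorem~\ref{ThmMain} contains nothing new. Tree lattices with a prescribed Markov operator were used by Bekka and Lubotzky \cite{BekkaLubotzky} to destroy the spectral gap. We combine this idea with the localization theorem of Gorodetski and Kleptsyn \cite{GK}. For other recent work on diffraction in hyperbolic spaces see \cite{BB}. We do not determine the full Lebesgue decomposition of $\widehat\eta_\Lambda$; in particular, Theorem~\ref{ThmRankOne} does not exclude a singular continuous part.

The plan is as follows. Section~\ref{SecPrelim} translates pure point diffraction into a property of vectors in $L^2(Y)$ and treats the uniform case. Section~\ref{SecCriterion} contains an abstract criterion for continuous diffraction, which is verified in Section~\ref{SecCusps} to prove Theorem~\ref{ThmMain}. The remaining sections deal with connected spaces, buildings and trees. The spectral analysis needed for Theorem~\ref{ThmTree} is carried out in Appendix~\ref{AppJacobi}.

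\section{Preliminaries on spherical diffraction}\label{SecPrelim}

\subsection{Notational conventions}
We fix a Gelfand pair $(G,K)$ and a scheme $(G,H,\Gamma)$, and put $L:=G\times H$. Haar measures are normalized so that $Y$ has volume one. We write $\pi$ for the right regular representation of $L$ on $L^2(Y)$. For a closed subgroup $B<L$ we write $P_B$ for the orthogonal projection onto the space $L^2(Y)^B$ of invariant vectors. By the mean ergodic theorem of Alaoglu and Birkhoff, $P_B$ lies in the strongly closed convex hull of $\pi(B)$.

The commutative $*$-algebra $\cH:=C_c(G,K)$ of bi-$K$-invariant functions acts on $L^2(Y)^K$ through the $*$-representation
\[
T_tF(y):=\int_G F(yg^{-1})\,t(g)\,dg\qquad(t\in\cH).
\]
The spherical Fourier transform $\widehat t(\omega)=\int_G t\,\overline\omega$ maps $\cH$ onto a dense subalgebra of $C_0(\cS^+(G,K))$.

A \emph{weight} is a bounded Borel function $w:H\to\C$ of compact support. For $f\in\cH$ consider the periodization
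\[
\cP_\Gamma(f\otimes w)(\Gamma(g,h)):=\sum_{(\gamma_1,\gamma_2)\in\Gamma}f(\gamma_1g)\,w(\gamma_2h).
\]
Its integral is $\int f\cdot\int w$, and its squared norm is $\sum_{\Gamma}(f*f^*)(\gamma_1)\,(w*w^*)(\gamma_2)$. By the Godement--Plancherel theorem \cite[\S2.6]{BHP3} there is a unique positive Radon measure $\widehat\eta_w$ on $\cS^+(G,K)$ with
\begin{equation}\label{DefEta}
\widehat\eta_w(|\widehat f|^2)=\|\cP_\Gamma(f\otimes w)\|^2\qquad(f\in\cH).
\end{equation}
If $\Lambda$ is a regular model set with window $W$, then $\widehat\eta_\Lambda=\widehat\eta_{\mathbf 1_W}$ by \cite[Cor.~4.18]{BHP2}, and $\int\mathbf 1_W>0$. Since $T_t\cP_\Gamma(f\otimes w)=\cP_\Gamma((f*t)\otimes w)$, we have
\begin{equation}\label{SpecMeasure}
\|T_t\cP_\Gamma(f\otimes w)\|^2=\int|\widehat t|^2\,|\widehat f|^2\,d\widehat\eta_w\qquad(f,t\in\cH).
\end{equation}

\subsection{Discrete vectors}
We call $F\in L^2(Y)^K$ \emph{discrete} if it lies in the closed span of the joint eigenvectors of the operators $T_t$. Such an $F$ is an orthogonal sum of eigenvectors belonging to distinct characters of $\cH$. Bounded operators which intertwine the actions of $\cH$ preserve discreteness. We write $\cH F:=\{T_tF\mid t\in\cH\}$.

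\begin{lemma}[Pure point diffraction and discrete vectors]\label{LemDiscrete}
The measure $\widehat\eta_w$ is pure point if and only if $\cP_\Gamma(f\otimes w)$ is discrete for every $f\in\cH$.
\end{lemma}
\begin{proof}
Let $F=\cP_\Gamma(f\otimes w)$ and $\mu=|\widehat f|^2\widehat\eta_w$. By \eqref{SpecMeasure}, the map $T_tF\mapsto\widehat t$ extends to a unitary $\overline{\cH F}\to L^2(\mu)$, which turns $T_t$ into multiplication by $\widehat t$. The space $\overline{\cH F}$ contains $F$, and the projection onto it commutes with $\cH$. Hence $F$ is discrete if and only if $L^2(\mu)$ is spanned by joint eigenvectors, that is, if and only if $\mu$ is pure point. It remains to note that there are countably many $\widehat f$ without a common zero.
\end{proof}

\begin{lemma}[Ergodicity]\label{LemMean}
For every $F\in L^2(Y)^K$, the constant function $\int_YF$ lies in $\overline{\cH F}$.
\end{lemma}
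\begin{proof}
The group $G$ acts ergodically on $Y$, because $\Gamma$ projects densely to $H$. Thus $\int_YF=P_GF$ is a limit of convex combinations of the vectors $P_K\pi(g)F$ with $g\in G$. Each of these lies in $\overline{\cH F}$, as one sees by averaging an approximate identity at $g^{-1}$ over $K\times K$.
\end{proof}

\subsection{The uniform case}
The following is the pure point theorem of \cite{BHP3} for arbitrary weights. We include the classical compactness argument, which avoids the appeal to the type I property of $G$ made there.

\begin{proposition}[Uniform schemes]\label{PropUniform}
If $Y$ is compact, then the class number is finite and $\widehat\eta_w$ is pure point for every weight $w$.
\end{proposition}
\begin{proof}
Orbits of open subgroups are open, whence the first claim. Let $(t_n)$ and $(b_n)$ be self-adjoint approximate identities in $\cH$ and $C_c(H)$. The operators $T_{t_n}\pi(b_n)$ on $L^2(Y)^K$ are self-adjoint and commute with $\cH$. They are compact, since they have continuous kernels. Their eigenspaces for non-zero eigenvalues are finite-dimensional and $\cH$-invariant, so their ranges consist of discrete vectors. As these operators converge strongly to the identity, every vector is discrete. Now apply Lemma~\ref{LemDiscrete}.
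\end{proof}

\section{Constant terms and continuous diffraction}\label{SecCriterion}

\subsection{General setting}
Let $\cL\subset L^2(Y)^K$ be a closed $\cH$-invariant subspace containing the constants, and let $\cC\subset\cL$ be a dense $\cH$-invariant subspace. Let $\fa$ be $\R^n$ or $\Z^n$ with $n\geq1$, and let $\rho$ be a non-zero element of $\fa^*:=\mathrm{Hom}(\fa,\R)$. We put $\Omega:=i\fa^*$ in the first case and $\Omega:=i[0,2\pi]^n\subset i\fa^*$ in the second.

\begin{definition}\label{DefCT}
A \emph{constant term map} is a linear map $\cC\to C_b(\fa,\C^r)$, $\Phi\mapsto u_\Phi$, for some finite $r$, with the following properties.
\begin{enumerate}[(C1)]
\item For each $\Phi\in\cC$ we have $u_\Phi(a)=0$ as soon as $\rho(a)$ is large enough.
\item For each $t\in\cH$ there is an $r\times r$ matrix $\nu_t$ of compactly supported complex measures on $\fa$ such that $u_{T_t\Phi}=\nu_t*u_\Phi$ for all $\Phi\in\cC$.
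\item The Laplace transforms
\[
\cE\Phi(\lambda):=\int_\fa u_\Phi(a)\,e^{(\lambda-\rho)(a)}\,da\qquad(\Phi\in\cC)
\]
converge absolutely for $\re\lambda$ in a fixed non-empty open convex set. They extend meromorphically to $\fa^*_\C$, are holomorphic near $i\fa^*$, and satisfy $\|\cE\Phi\|_{L^2(\Omega)}\leq C\|\Phi\|$ with $C$ independent of $\Phi$.
\item For each $c\in\R$ there is $\phi\in C_c(\fa,\C^r)$, supported in $\{\rho>c\}$, such that $\Phi\mapsto\int_\fa\langle u_\Phi,\phi\rangle$ extends to a bounded functional on $\cL$ which does not vanish at the constant function $1$.
\end{enumerate}
\end{definition}

\subsection{The criterion}
Assume that a constant term map is given. Our goal is the following statement.

\begin{proposition}[Discrete vectors have mean zero]\label{PropCriterion}
If $\Phi\in\cC$ is discrete, then $\int_Y\Phi=0$.
\end{proposition}

It is the combination of the next two lemmas.

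\begin{lemma}\label{LemFinite}
If $\Phi\in\cC$ is discrete, then $\cE(\cH\Phi)$ is finite-dimensional.
\end{lemma}
\begin{proof}
By (C2) we have $\cE T_t=A_t\cE$ on $\cC$, where $A_t(\lambda):=\int e^{(\lambda-\rho)(a)}d\nu_t(a)$ is an entire matrix function which is bounded on $\Omega$. By (C3), $\cE$ extends to a bounded operator $\cL\to L^2(\Omega,\C^r)$, and the same identity holds on $\cL$.

Write $\Phi=\sum_n\Phi_n$ with $\Phi_n\in\cL$ and $T_t\Phi_n=\alpha_n(t)\Phi_n$, where the $\alpha_n$ are distinct characters. Choose countably many $t_m\in\cH$ which separate the $\alpha_n$. For almost every $\lambda\in\Omega$ we have
\[
A_{t_m}(\lambda)\,\cE\Phi_n(\lambda)=\alpha_n(t_m)\,\cE\Phi_n(\lambda)\qquad\text{for all }m,n.
\]
For such $\lambda$, the non-zero vectors among the $\cE\Phi_n(\lambda)\in\C^r$ are linearly independent, so there are at most $r$ of them. There are only countably many finite sets of indices. Hence there are a finite set $J$ and a set $\Omega_0\subset\Omega$ of positive measure such that $\cE\Phi_n$ vanishes on $\Omega_0$ for all $n\notin J$.

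The ideal $I:=\bigcap_{n\in J}\ker\alpha_n$ has finite codimension in $\cH$. For $t\in I$ we have $T_t\Phi=\sum_{n\notin J}\alpha_n(t)\Phi_n$ in $\cL$, so $\cE T_t\Phi$ vanishes almost everywhere on $\Omega_0$. But $T_t\Phi$ lies in $\cC$, so $\cE T_t\Phi$ is meromorphic on $\fa_\C^*$ and real-analytic on $i\fa^*$. It therefore vanishes identically. Thus $t\mapsto\cE T_t\Phi$ factors through $\cH/I$.
\end{proof}

\begin{lemma}\label{LemHeight}
If $\Phi\in\cC$ and $\cE(\cH\Phi)$ is finite-dimensional, then $\int_Y\Phi=0$.
\end{lemma}
\begin{proof}
The Laplace transform is injective, so the functions $u_{T_t\Phi}$, $t\in\cH$, form a finite-dimensional space. Applying (C1) to a basis, we find $c$ such that all of them vanish on $\{\rho>c\}$. The functional from (C4) then vanishes on $\overline{\cH\Phi}$. By Lemma~\ref{LemMean} this space contains the constant $\int_Y\Phi$, which must therefore be zero.
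\end{proof}

\section{Cusps of cut-and-project schemes}\label{SecCusps}

In this section $Y$ is non-compact and the class number is finite. We construct a constant term map.

\subsection{The locally symmetric factor}
Let $R$ be the largest closed amenable normal subgroup of $L^0$. Then $S:=L^0/R$ is a connected semisimple Lie group with trivial centre and without compact factors. Conjugation defines a continuous homomorphism $\sigma:L\to\Aut(S)$, and $\sigma(L^0)=S$ has finite index in $\Aut(S)$. Through $\sigma$, the group $L$ acts isometrically on the symmetric space $D$ of $S$.

Choose a point $o\in D$ fixed by $K$, and an open subgroup $U<L$ which contains $K$ and for which $U/L^0$ is compact. Put
\[
\cV:=L/U,\qquad Z:=D\times\cV,\qquad z_0:=(o,U),\qquad B:=\mathrm{Stab}_L(z_0).
\]
The group $L^0$ acts trivially on the discrete set $\cV$ and transitively on $D$. Hence $Z=L/B$, and $K\subset B$. For $v\in\cV$ let $U_v$ be the stabilizer of $v$, and put $\Gamma_v:=\Gamma\cap U_v$ and $N_v:=U_v\cap\ker\sigma$. The $U$-orbits in $Y$ are indexed by the finite set $\Gamma\backslash\cV$, and the orbit indexed by $v$ is homeomorphic to $\Gamma_v\backslash U_v$.

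\begin{lemma}\label{LemRadical}
The group $\Gamma_v\cap N_v$ is a cocompact lattice in $N_v$, and $\sigma(\Gamma_v)$ is a lattice in $\sigma(U_v)$.
\end{lemma}
\begin{proof}
The group $\Gamma_v$ is a lattice in the almost connected group $U_v$. By Yamabe's theorem, $U_v$ has a compact normal subgroup $C$ such that $U_v/C$ is a Lie group with finitely many components. The fixed point set of $C$ in $D$ is non-empty and $S$-invariant, so $C\subset\ker\sigma$. Dividing by $C$ and passing to the identity component, we may assume that $U_v$ is a connected Lie group with amenable radical $N_v$. In this situation a lattice meets $N_v$ in a lattice and projects to a lattice in $U_v/N_v$, see \cite[Lemma~2.1]{GS}. Finally, lattices in amenable Lie groups are cocompact \cite[\S1]{BCGM}.
\end{proof}

The subgroup $\Gamma^+:=\Gamma\cap\sigma^{-1}(S)$ has finite index in $\Gamma$, and the groups
\[
\Delta_v:=\sigma(\Gamma^+\cap U_v)\qquad(v\in\cV)
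\]
are lattices in $S$. They are pairwise commensurable, because the $U_v$ are. Moreover $\Delta_{\gamma v}=\sigma(\gamma)\Delta_v\sigma(\gamma)^{-1}$ for $\gamma\in\Gamma^+$. At least one of the finitely many $U$-orbits in $Y$ is non-compact. By Lemma~\ref{LemRadical} the corresponding $\Delta_v$ is non-uniform, and hence all $\Delta_v$ are non-uniform.

We put $\cL:=L^2(Y)^B$ and $\cC:=C_c(Y)^B$, and regard their elements as $\Gamma$-invariant functions on $Z$. For $\Phi\in\cC$ we have $\Phi(\cdot,v)\in C_c(\Delta_v\backslash D)$, and by uniqueness of invariant measures
\begin{equation}\label{NormBound}
\|\Phi(\cdot,v)\|_{L^2(\Delta_v\backslash D)}\leq C_v\|\Phi\|.
\end{equation}

\begin{lemma}\label{LemProjection}
The projection $P_B$ commutes with every $T_t$, preserves integrals and maps $C_c(Y)$ onto $\cC$. In particular, $\cL$ and $\cC$ are $\cH$-invariant, and $\cC$ is dense in $\cL$.
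\end{lemma}
\begin{proof}
Finite bi-$K$-invariant measures on $G$ commute with each other, and $H$ commutes with $G$. Hence $T_t$ commutes with $P_K\pi(l)P_K$ for every $l\in L$. The operator $P_B=P_KP_BP_K$ is a strong limit of convex combinations of such operators, so it commutes with $T_t$. It preserves integrals since it fixes the constants.

Put $N:=U\cap\ker\sigma$, so that $B/N$ is a compact group. For $l\in L$ and $v=lU$ we have
\[
P_BF(\Gamma l)=\int_{B/N}\int_{(\Gamma_v\cap N_v)\backslash N_v}F(\Gamma nlb)\,dn\,db,
\]
with invariant probability measures. Both domains of integration are compact, and the last claim follows.
\end{proof}

\subsection{Eisenstein series}
We recall what we need about a non-uniform lattice $\Delta<S$. Up to commensurability, $\Delta$ is a product of irreducible lattices. By Margulis' theorem \cite[Ch.~IX]{Margulis}, each of these is arithmetic or lies in a group of real rank one. A \emph{minimal cuspidal parabolic subgroup} $Q<S$ is a product with one term for each irreducible factor. This term is the whole factor if the lattice is uniform. Otherwise it is the stabilizer of a cusp in real rank one, and the subgroup defined by a minimal $\mathbb Q$-parabolic subgroup in higher rank. Reduction theory \cite{Borel,GR} gives the following facts.
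\begin{itemize}
\item The set $\cQ$ of these subgroups depends only on the commensurability class of $\Delta$, and it consists of finitely many $\Delta$-conjugacy classes.
\item Each $Q\in\cQ$ splits as $Q=Q^1\rtimes\exp\fa$ with $\fa\cong\R^n$ and $n\geq1$. The subgroup $Q^1$ depends only on the commensurability class of $\Delta$, and it contains $\Delta\cap Q$ as a cocompact lattice.
\end{itemize}

Let $\chi:Q\to\fa$ be the projection. Since $Q$ acts transitively on $D$, we can define $\beta:D\to\fa$ by $\beta(qo):=\chi(q)$. The level sets of $\beta$ are the $Q^1$-orbits. Define $\rho\in\fa^*$ by requiring that $e^{2\rho\circ\chi}$ be the modulus of the action of $Q$ on its unipotent radical. Then $\rho$ lies in the open positive chamber $\fa^*_+$. In the coordinates $x=q\exp(a)o$ with $q\in Q^1$, the volume form of $D$ is proportional to $e^{-2\rho(a)}dq\,da$.

\begin{theorem}[Langlands \cite{Langlands}, see also \cite{OW}]\label{ThmLanglands}
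The series
\[
\Eis(\lambda,x):=\sum_{\delta\in(\Delta\cap Q)\backslash\Delta}e^{(\lambda+\rho)(\beta(\delta x))}
\]
converges absolutely and locally uniformly for $\re\lambda\in\rho+\fa^*_+$. It extends meromorphically to $\fa^*_\C$ and is holomorphic near $i\fa^*$. There is a constant $C$ such that
\[
\int_{i\fa^*}\Big|\int_{\Delta\backslash D}\Phi(x)\Eis(\lambda,x)\,dx\Big|^2d\lambda\leq C\|\Phi\|^2_{L^2(\Delta\backslash D)}\qquad(\Phi\in C_c(\Delta\backslash D)).
\]
\end{theorem}

The last assertion is Bessel's inequality for one summand of the spectral decomposition of $L^2(\Delta\backslash D)$. Langlands' standing assumption on $\Delta$ is supplied by the reduction theory quoted above.

\subsection{The constant term map}
The set $\cQ$ is the same for all $\Delta_v$, and $\Gamma^+$ acts on it by conjugation through $\sigma$. Fix $Q\in\cQ$, and let $\Gamma_Q:=\Gamma^+\cap\sigma^{-1}(Q)$ be its stabilizer. The group $\Gamma^+$ has finitely many orbits on $\cV$, and each $\Delta_v$ has finitely many orbits on $\cQ$. Thus $\Gamma^+$ has finitely many orbits on $\cQ\times\cV$, and consequently $\Gamma_Q$ has finitely many orbits on $\cV$. Let $v_1,\dots,v_r$ represent the latter.

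For $\Phi\in\cC$, $a\in\fa$ and $v\in\cV$ define
\[
u_\Phi(a,v):=\int_{(\Delta_v\cap Q)\backslash Q^1}\Phi(qx,v)\,dq,
\]
where $dq$ is the invariant probability measure and $x$ is any point with $\beta(x)=a$. The value does not change if $\Delta_v$ is replaced by a subgroup of finite index. For $\gamma\in\Gamma_Q$, conjugation by $\sigma(\gamma)$ preserves $Q^1$ and maps $\Delta_v\cap Q$ onto $\Delta_{\gamma v}\cap Q$. Since $\Phi$ is $\Gamma$-invariant, this gives
\begin{equation}\label{Equivariance}
u_\Phi\big(a+\chi(\sigma(\gamma)),\gamma v\big)=u_\Phi(a,v)\qquad(\gamma\in\Gamma_Q).
\end{equation}

\begin{proposition}\label{PropCT}
The assignment $\Phi\mapsto(u_\Phi(\cdot,v_i))_{i=1}^r$ is a constant term map.
\end{proposition}
\begin{proof}
We write $\Eis_v$ for the Eisenstein series of $\Delta_v$.

(C1) The function $\Eis_v(2\rho,\cdot)$ is continuous and $\Delta_v$-invariant, hence bounded on the support of $\Phi(\cdot,v)$. It dominates $e^{3\rho\circ\beta}$. Therefore $\rho\circ\beta$ is bounded above on this support.

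(C2) Choose $l_i\in L$ with $l_iz_0=(o,v_i)$. Let $\kappa_i$ be the image of the measure $t(g)\,dg$ under the map $G\to Z$, $g\mapsto l_ig^{-1}z_0$. It has compact support, so it involves only finitely many $v\in\cV$. Given $s\in S$, choose a lift $\tilde s\in L^0$ and evaluate $T_t\Phi$ at $\Gamma\tilde sl_i$. This yields
\[
T_t\Phi(so,v_i)=\int_Z\Phi(sx,v)\,d\kappa_i(x,v).
\]
Put $s=q\exp(a)$, and average over $q\in Q^1$ modulo a lattice contained in all the groups $\Delta_v$ that occur. Since $\beta(\exp(a)x)=a+\beta(x)$, we obtain
\begin{equation}\label{HeckeCT}
u_{T_t\Phi}(a,v_i)=\int_Z u_\Phi(a+\beta(x),v)\,d\kappa_i(x,v).
\end{equation}
By \eqref{Equivariance}, each $u_\Phi(\cdot,v)$ is a translate of one of the $u_\Phi(\cdot,v_j)$, by an amount which does not depend on $\Phi$. This proves (C2).

(C3) For $\re\lambda\in\rho+\fa^*_+$, unfolding gives
\[
\int_{\Delta_v\backslash D}\Phi(x,v)\Eis_v(\lambda,x)\,dx=c_v\int_\fa u_\Phi(a,v)\,e^{(\lambda-\rho)(a)}\,da
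\]
with $c_v>0$, and both sides converge absolutely. Now apply Theorem~\ref{ThmLanglands} and \eqref{NormBound}.

(C4) Let $\phi=(\phi_1,0,\dots,0)$, where $\phi_1\in C_c(\fa)$ is non-negative, non-zero and supported in $\{\rho>c\}$. By unfolding, $\int_\fa u_\Phi(a,v_1)\phi_1(a)\,da$ is a positive multiple of the integral of $\Phi(\cdot,v_1)$ against
\[
\Theta(x):=\sum_{\delta\in(\Delta_{v_1}\cap Q)\backslash\Delta_{v_1}}(\phi_1e^{2\rho})(\beta(\delta x)).
\]
Since $\Delta_{v_1}\cap Q$ is cocompact in $Q^1$, the function $\Theta$ lies in $C_c(\Delta_{v_1}\backslash D)$. It is non-negative and non-zero. Hence the functional is bounded by \eqref{NormBound}, and it is positive at $1$.
\end{proof}

\subsection{Proof of Theorem \ref{ThmMain}}
The implication (i)$\Rightarrow$(ii) is Proposition~\ref{PropUniform}. For the converse, let $w$ be a weight with $\int w\neq0$, and suppose that the class number is finite but $Y$ is non-compact. Choose non-negative functions $f\in\cH$ and $b\in C_c(H)$ of integral one. Then $\pi(b)\cP_\Gamma(f\otimes w)=\cP_\Gamma(f\otimes(w*\check b))$ lies in $C_c(Y)$, where $\check b(h)=b(h^{-1})$. By Lemma~\ref{LemProjection},
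\begin{equation}\label{DefPhi}
\Phi:=P_B\,\pi(b)\,\cP_\Gamma(f\otimes w)\in\cC\qquad\text{and}\qquad\int_Y\Phi=\int_Hw\neq0.
\end{equation}
By Propositions~\ref{PropCriterion} and~\ref{PropCT}, $\Phi$ is not discrete. As $P_B\pi(b)$ commutes with $\cH$, neither is $\cP_\Gamma(f\otimes w)$. By Lemma~\ref{LemDiscrete}, $\widehat\eta_w$ is not pure point.\qed

\section{Connected examples: Commutative manifolds}\label{SecConnected}

\subsection{Finiteness of the class number}\label{SubsecClass}
Every open subgroup of $L$ contains a product $G_1\times H_1$ of open almost connected subgroups. Put $\Gamma_1:=\Gamma\cap(G\times H_1)$, and let $G'$ be the closure of the projection of $\Gamma_1$ to $G$. Since $\Gamma$ projects densely to $H$, we have
\[
Y=\Gamma_1\backslash(G\times H_1).
\]
It follows that $G'$ has finite covolume in $G$, and that the orbits of $G_1\times H_1$ on $Y$ are indexed by $G'\backslash G/G_1$.

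\begin{proof}[Proof of Theorem \ref{ThmIff}(i)]
The closure of the image of $G'$ in $G/G^0$ has finite covolume, so it is cocompact by property (M). Since $G_1/G^0$ is open, $G'\backslash G/G_1$ is finite. Thus the class number is finite, and Theorem~\ref{ThmMain} applies. If $X$ is connected, then $G=KG^0$ and $G/G^0$ is compact. If $G$ is a Lie group, then $G/G^0$ is discrete. In both cases property (M) is obvious.
\end{proof}

\subsection{Symmetric spaces of rank one}
\begin{proof}[Proof of Theorem \ref{ThmRankOne}]
The class number is finite, so Section~\ref{SecCusps} applies. Let $\Phi$ be as in \eqref{DefPhi}. We have product decompositions $S=S_G\times S_H$, $D=D_G\times D_H$ and $Q=Q_G\times Q_H$, where $S_G$ is the adjoint group of $G$. As $G$ acts trivially on $D_H\times\cV$, the elements $l_i$ in the proof of Proposition~\ref{PropCT} can be chosen in $H$. Then $l_ig^{-1}z_0=(g^{-1}o,v_i)$, and \eqref{HeckeCT} shows that $A_t$ is the scalar
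\[
A_t(\lambda)=\int_Gt(g)\,e^{(\rho-\lambda)(\beta(g^{-1}o))}\,dg.
\]

By Lemma~\ref{LemHeight} the space $\cE(\cH\Phi)=\{A_t\,\cE\Phi\mid t\in\cH\}$ is infinite-dimensional. Hence $\cE\Phi\neq0$. Also $Q_G\neq S_G$, since otherwise $\beta$ would vanish on the orbit $Go$ and each $A_t$ would be constant.

Thus $Q_G$ is a minimal parabolic subgroup of $S_G$. Its homomorphisms to $\R$ are the multiples of $\rho\circ\chi|_{Q_G}$, which is the usual half-sum of positive roots of $S_G$. We can therefore define a surjective linear map $s:i\fa^*\to\R$ by $\lambda\circ\chi=is(\lambda)\,\rho\circ\chi$ on $Q_G$. By Harish-Chandra's integral formula, $A_t(\lambda)=\widehat t(\omega_{s(\lambda)})$, where the $\omega_s=\omega_{-s}$, $s\in\R$, are the spherical functions of the principal series. From (C3) and \eqref{SpecMeasure} we get
\[
\int_{i\fa^*}|\widehat t(\omega_{s(\lambda)})|^2\,|\cE\Phi(\lambda)|^2\,d\lambda\leq C^2\|T_t\Phi\|^2\leq C^2\int|\widehat t|^2\,|\widehat f|^2\,d\widehat\eta_w .
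\]

The measures $|\cE\Phi|^2d\lambda$ and $|\widehat f|^2\widehat\eta_w$ are finite, and every non-negative function in $C_c(\cS^+(G,K))$ is a uniform limit of functions $|\widehat t|^2$. So the image of $|\cE\Phi|^2d\lambda$ under $\lambda\mapsto\omega_{s(\lambda)}$ is at most $C^2|\widehat f|^2\widehat\eta_w$. By analyticity $\cE\Phi$ is non-zero almost everywhere. Hence this image is equivalent to Lebesgue measure on the principal series, and thus to the Plancherel measure.
\end{proof}

\section{Non-archimedean examples: Bruhat--Tits buildings}\label{SecBuildings}

We now prove Theorem~\ref{ThmIff}(ii). In positive characteristic the class number can be infinite, so an additional argument is needed.

\subsection{Reduction to lattices}
Let $\int w\neq0$ and let $\widehat\eta_w$ be pure point. By Theorem~\ref{ThmMain} it suffices to show that each of the groups $G'$ from Subsection~\ref{SubsecClass} is cocompact. Suppose that one of them is not. A closed subgroup of finite covolume in $G$ is either discrete or equal to $G$, see \cite{Prasad} and \cite[Ch.~II, \S5]{Margulis}. Hence $\Delta:=G'$ is a non-uniform lattice. In characteristic zero $G$ has a torsion-free compact open subgroup, whose orbits on $\Delta\backslash G$ all have the same measure. This is impossible, so $k$ has positive characteristic.

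The projection $Y=\Gamma_1\backslash(G\times H_1)\to\Delta\backslash G$ is continuous, $G$-equivariant and measure preserving. Take the conditional expectation of $\cP_\Gamma(f\otimes w)$, where $\int f=1$. We obtain a discrete vector
\begin{equation}\label{PhiLattice}
\Phi\in C_c(\Delta\backslash G)^K\qquad\text{with}\qquad\int\Phi\neq0.
\end{equation}
By pull-back and conditional expectation, such a vector then exists for every lattice commensurable with $\Delta$. We derive a contradiction by applying Sections~\ref{SecPrelim} and~\ref{SecCriterion} to the scheme $(G,\{e\},\Delta)$.

\subsection{Rank one}
Here $K$ is a vertex stabilizer in the Bruhat--Tits tree, whose two valencies we denote by $q_0+1$ and $q_1+1$. By \cite{Lubotzky}, the quotient of the tree by $\Delta$ is a finite graph with finitely many rays attached. Along each ray, exactly one neighbour of a vertex lies over the next vertex, and all others lie over the previous one.

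Let $\mathsf A$ be the adjacency operator on square-integrable $\Delta$-invariant functions. Up to an operator of finite rank, $\mathsf A$ is the direct sum of a finite matrix and finitely many half-line Jacobi matrices whose off-diagonal entries alternate between $\sqrt{q_0}$ and $\sqrt{q_1}$. Hence it has only finitely many eigenvalues, counted with multiplicity, outside the spectral bands of this periodic recursion. For an eigenvalue in the bands the recursion has no non-zero $\ell^2$-solution, so the eigenfunction is supported in a fixed finite set. Thus the eigenvectors of $\mathsf A$, and hence those of $\mathsf A^2$, span a finite-dimensional space.

The restriction of $\mathsf A^2$ to $L^2(\Delta\backslash G)^K$ is a Hecke operator. Therefore $\cH\Phi$ is finite-dimensional, and in particular closed. It consists of compactly supported functions, yet it contains a non-zero constant by Lemma~\ref{LemMean}. This is a contradiction.

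\subsection{Higher rank}
By the arithmeticity theorem \cite{Margulis,Venkataramana} we may assume that $G=\bG'(\sF_{\mathfrak p})$ and $\Delta=\bG'(\sF)\cap K^{\mathfrak p}$. Here $\bG'$ is a simply connected, absolutely almost simple group over a global function field $\sF$, $\mathfrak p$ is a place of $\sF$, and $K^{\mathfrak p}$ is a compact open subgroup of the adelic points away from $\mathfrak p$. Since $\Delta$ is non-uniform, $\bG'$ is $\sF$-isotropic. With $K':=K\times K^{\mathfrak p}$, strong approximation \cite{Prasad} gives
\[
\Delta\backslash G/K=\bG'(\sF)\backslash\bG'(\bA)/K'.
\]

Let $\bP$ be a minimal parabolic $\sF$-subgroup, and let $\bP(\bA)^1$ be the common kernel of the absolute values of its $\sF$-characters. Then $\bP(\sF)\backslash\bP(\bA)^1$ is compact, and $\fa:=\bP(\bA)/\bP(\bA)^1\cong\Z^n$ with $n\geq1$. Let $e^{2\rho}$ be the modulus of $\bP(\bA)$, and let $g_1,\dots,g_r$ represent the finite set $\bP(\bA)\backslash\bG'(\bA)/K'$. We take $\cL=L^2(\Delta\backslash G)^K$ and $\cC=C_c(\Delta\backslash G)^K$, and define for $\Psi\in\cC$
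\[
u_\Psi(a)_i:=\int_{\bP(\sF)\backslash\bP(\bA)^1}\Psi(q\,p_a\,g_i)\,dq,
\]
where $p_a\in\bP(\bA)$ is any lift of $a\in\fa$. We claim that this is a constant term map.

On $K$-invariant functions, $T_t$ is a finite linear combination of right translations by elements $g\in G$. Each $g_ig$ lies in $pg_jK'$ for some $j$ and some $p\in\bP(\bA)$, which gives (C2). The functional $\Psi\mapsto u_\Psi(a)_1$ is a convex combination of finitely many point evaluations, which gives (C4).

By unfolding, the $i$-th entry of $\cE\Psi(\lambda)$ is a positive multiple of the integral of $\Psi$ against the Eisenstein series built from the function $p_ag_ik'\mapsto e^{(\lambda+\rho)(a)}$ on $\bP(\bA)g_iK'$, extended by zero. For these series Theorem~\ref{ThmLanglands} holds with the integral over $i\fa^*$ replaced by the one over $\Omega$, see \cite[Ch.~II, IV, VI]{MW}. This gives (C3), and (C1) follows from the convergence at $\lambda=2\rho$ as in Proposition~\ref{PropCT}. Now \eqref{PhiLattice} contradicts Proposition~\ref{PropCriterion}, and Theorem~\ref{ThmIff} is proved.\qed

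\section{Counterexamples: Regular trees}\label{SecTrees}

\subsection{A random tree lattice}
Fix $d\geq3$, and let $c_1,c_2,\dots$ be independent and uniformly distributed in $\{1,2\}$. Put $C_0:=\{e\}$, $C_n:=C_{n-1}\times\Z/c_n\Z$ and $m(n):=|C_n|^{-1}$. Almost surely $\sum_nm(n)<\infty$. Consider the following graph of groups.
\begin{itemize}
\item It contains a ray with vertices $0,1,2,\dots$. The vertex $n$ has group $C_n$, and the edge from $n-1$ to $n$ has group $C_{n-1}$.
\item At the vertex $0$ there is a loop with trivial group.
\item There are $d-3$ pendant edges at $0$, and $d-1-c_n$ pendant edges at each $n\geq1$. A pendant edge at $n$ has group $C_n$, and its free end has group $C_n\times\Z/2\Z$.
\end{itemize}
In the Bass--Serre tree, the lifts of the free ends have valency $2$ and all other vertices have valency $d$. Erasing the former, we obtain an action of the fundamental group $\Delta$ on the $d$-regular tree. The action is faithful, since $C_0$ is trivial. The vertex orbits are indexed by $n\geq0$, with stabilizers $C_n$. Hence $\Delta$ is a non-uniform lattice in the automorphism group $G$, see \cite{BassLubotzky}.

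We have $\Delta=\Delta'*\Z$, where $\Delta'$ is generated by the vertex groups and $\Z$ comes from the loop. Fix $\theta\notin\pi\mathbb Q$. Let $\tau:\Delta\to\bT$ be the homomorphism which is trivial on $\Delta'$ and sends the generator of $\Z$ to $e^{i\theta}$, and let $\Gamma$ be its graph. Then $(G,\bT,\Gamma)$ is a non-uniform cut-and-project scheme.

A proper closed arc $W\subset\bT$ with distinct endpoints outside $\tau(\Delta)$ is a regular window. The stabilizer in $G$ of the model set $\Lambda=\tau^{-1}(W)$ is $\ker\tau$. This group has infinite index in $\Delta$, so it contains no lattice.

\subsection{The diffraction}
\begin{proof}[Proof of Theorem \ref{ThmTree}]
Fourier expansion along $\bT$ splits $L^2(Y)^K$ into $\cH$-invariant summands indexed by $j\in\Z$. The $j$-th summand consists of the functions $\phi$ on the tree with $\phi(\delta x)=\tau(\delta)^j\phi(x)$ for $\delta\in\Delta$ which are square-integrable modulo $\Delta$. Restricting to a lift of the ray identifies it with $\ell^2(\mathbb N_0,m)$.

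The algebra $\cH$ consists of the polynomials in the adjacency operator $\mathsf A$. Counting neighbours, we find that $d-\mathsf A$ acts on the $j$-th summand by the operator $J_j$ given by
\begin{equation}\label{Jacobi}
\begin{aligned}
(J_j\phi)(0)&=(3-2\cos j\theta)\,\phi(0)-\phi(1),\\
(J_j\phi)(n)&=(c_n+1)\,\phi(n)-c_n\,\phi(n-1)-\phi(n+1)\qquad(n\geq1).
\end{aligned}
\end{equation}
By Proposition~\ref{PropLoc} below, almost surely every $J_j$ has an orthonormal basis of eigenvectors. Then every vector in $L^2(Y)^K$ is discrete, and $\widehat\eta_\Lambda$ is pure point by Lemma~\ref{LemDiscrete}.
\end{proof}

\begin{remark}[An amenable counterexample]
If one does not insist on a compactly generated group, there is a simpler example, namely the non-uniform scheme from \cite[\S2.3]{BHP1}, which is based on \cite{BCGM}. There $G=H=(\bigoplus\mathbb F_p)\rtimes K$ with $K=\prod\mathbb F_p^\times$, where $p$ runs over an infinite set of primes with $\sum1/p<\infty$. This group embeds densely into the compact group $\overline G=\prod(\mathbb F_p\rtimes\mathbb F_p^\times)$. The lattice consists of the pairs $(\gamma,c\gamma c^{-1})$ with $\gamma$ finitely supported, where $c=((1,1))_p\in\overline G$.

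An element $x\in G$ satisfies $cxc^{-1}\in G$ only if it is finitely supported. Hence $\Gamma(g,h)\mapsto g^{-1}c^{-1}h$ is an equivariant continuous injection $Y\to\overline G$. By density it carries the invariant measure to the Haar measure. Thus $L^2(Y)\cong L^2(\overline G)$, and the diffraction is pure point by the Peter--Weyl theorem.
\end{remark}

\appendix
\section{Localization for a random Jacobi matrix}\label{AppJacobi}

\begin{proposition}\label{PropLoc}
Almost surely, all the operators $J_j$ from \eqref{Jacobi} have pure point spectrum on $\ell^2(\mathbb N_0,m)$.
\end{proposition}

We use the following special case of \cite[Thm.~1.13]{GK}. It is stated there for the vector $(1,0)^\top$ and a positive derivative in (c). One reduces to that case by conjugating with a rotation and reversing the parameter.

\begin{theorem}[Gorodetski--Kleptsyn]\label{ThmGK}
Let $F_\omega(E)\in\mathrm{SL}_2(\R)$ be a finite family of matrices which are $C^1$ in a parameter $E$ from a compact interval $I$. Assume the following for all $E\in I$.
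\begin{enumerate}[(a)]
\item The $F_\omega(E)$ lie in no compact subgroup and preserve no finite union of lines.
\item The family is not uniformly hyperbolic.
\item The derivative $\partial_E\arg(F_\omega(E)\xi)$ is negative for all $\omega$ and all $\xi\neq0$.
\end{enumerate}
Fix $\xi\neq0$, and let $\omega_1,\omega_2,\dots$ be independent and uniformly distributed. Then almost surely the following holds for every $E\in I$: if $\|F_{\omega_n}(E)\cdots F_{\omega_1}(E)\xi\|$ grows subexponentially, then it decays exponentially.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{PropLoc}]
It suffices to treat one $j$. In the orthonormal basis $m(n)^{-1/2}\delta_n$, the operator $J_j$ is a Jacobi matrix. Its diagonal entries for $n\geq1$ are $c_n+1\leq3$, and its off-diagonal entries are $-\sqrt{c_n}$. Moreover $J_j\geq0$, since $\|\mathsf A\|\leq d$. Its essential spectrum is therefore contained in $[0,3+2\sqrt2]$, and only countably many points of the spectrum lie outside
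\[
I_0:=(0,3+2\sqrt2)\setminus\{1\}.
\]

Let $\phi_E$ be the formal solution of $J_j\phi=E\phi$ with $\phi_E(0)=1$, and put
\[
M_c(E):=c^{-1/2}\begin{pmatrix}1-E&c\\-E&c\end{pmatrix}\in\mathrm{SL}_2(\R),\qquad\xi:=\begin{pmatrix}1\\2-2\cos j\theta\end{pmatrix}.
\]
With $c_0:=1$, the recursion \eqref{Jacobi} reads
\begin{equation}\label{Transfer}
M_{c_n}\cdots M_{c_1}M_{c_0}\,\xi=m(n)^{1/2}\begin{pmatrix}\phi_E(n+1)\\\phi_E(n+1)-\phi_E(n)\end{pmatrix}.
\end{equation}
We may regard $(c_n)_{n\geq0}$ as an independent sequence conditioned on the event $c_0=1$, which has positive probability. We check the hypotheses of Theorem~\ref{ThmGK} for the four products $M_{c'}M_c$ and $E\in I_0$.

(a) The group generated by these products contains the hyperbolic matrix $\Sigma:=M_1^{-1}M_2=\mathrm{diag}(2^{-1/2},2^{1/2})$, as well as $M_1^{-1}\Sigma M_1$. A line with finite orbit must be an eigenline of both. It is thus a coordinate axis which $M_1$ maps to a coordinate axis. For $E\notin\{0,1\}$ there is no such axis.

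(b) The matrix $M_1$ is elliptic for $0<E<4$, and $M_2$ is elliptic for $|E-3|<2\sqrt2$. So for each $E\in I_0$, one of $M_1^2$ and $M_2^2$ has bounded powers.

(c) For $\zeta=(\zeta_1,\zeta_2)^\top$ one computes $\det(M_c\zeta,\partial_EM_c\zeta)=-\zeta_1^2/c$. Hence
\[
\det\big(M_{c'}M_c\zeta,\ \partial_E(M_{c'}M_c)\zeta\big)=-\zeta_1^2/c-(M_c\zeta)_1^2/c'.
\]
This is negative for $\zeta\neq0$, because $\zeta_1=0$ implies $(M_c\zeta)_1=\sqrt c\,\zeta_2$.

We apply Theorem~\ref{ThmGK} to countably many compact intervals covering $I_0$. Let $\mu$ be the spectral measure of the cyclic vector $\delta_0$. The functions $p_n(E):=m(n)^{1/2}\phi_E(n)$ are the orthonormal polynomials of $\mu$. Hence $\sum_n(n+1)^{-2}p_n(E)^2<\infty$ for $\mu$-almost every $E$. For such $E\in I_0$ the vectors \eqref{Transfer} grow subexponentially, so they decay exponentially. Then $\phi_E\in\ell^2(\mathbb N_0,m)$, and $E$ is one of the countably many eigenvalues of $J_j$. Thus $\mu$ is carried by a countable set.
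\end{proof}

\end{document}
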